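# Processes as correct proofs: a fully abstract embedding of the π-calculus in differential linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard and Laurent translated the finitary π-calculus into differential interaction nets. Their nets are in general not proofs, and they asked what logically correct nets can express. We translate the untyped synchronous π-calculus, with mixed choice and guarded replication, into proofs of differential linear logic (DiLL) with recursive types. Names are hypotheses, parallel composition is contraction, and restriction is a cut. The translation is a strong bisimulation, and it is fully abstract for a branching-time, concurrency-sensitive congruence. It rests on a general theorem: every proof structure of recursively typed DiLL, correct or not, has the denotation of a proof. We also show that the cut-by-cut correspondence used by Ehrhard and Laurent fails for every translation into correct nets of their system.

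## 1. The problem and previous work

Ehrhard and Laurent [EL1, EL2] proposed DiLL [ER, E] as the logical side of a Curry–Howard correspondence for concurrency. Their translation violates the correctness criterion, omits choice, and covers only a restricted replication. Their bisimulation also selects some summands of a reduct and ignores the others. In [EL2] they ask how expressive a calculus can be if its translation is logically correct.

Later work did not close this gap.

- Mazza [M] proved that differential interaction nets generate only confusion-free event structures. He concluded that no reasonably expressive process calculus has a satisfactory encoding in them.
- The proofs-as-processes line [A, BS, CP, W] uses correct proofs. It has full abstraction results [KMP] and some races [QKB, RC], but it covers only typed, deadlock-free processes.
- Localized asynchronous calculi have been related to proof structures that need not be correct [HL, DVMY].
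- Laird [L] gave a weighted relational model of a solos calculus, fully abstract for sum-of-paths evaluation. He uses the compact closure of the model, which is not a logical rule.
- Recent work obtains Seely-style categorical structure from a π-calculus with asynchrony and unique receivers [SSCC].
- The fully abstract domain models of the π-calculus [FMS, S] are not translations into proofs.

To my knowledge, no fully abstract translation of an untyped π-calculus into correct linear logic proofs was known.

## 2. Results

Processes $P$, threads $G$ and prefixes $\alpha$ are given by

$$P::=G\ \big|\ (P\mid P)\ \big|\ \nu x\,P,\qquad G::=\textstyle\sum_{i=1}^n\alpha_i.P_i\ \big|\ !\alpha.P,\qquad \alpha::=x(z)^a\ \big|\ \bar xy^a\ \big|\ \tau^a .$$

The empty sum is the inactive process. As in [EL1], prefixes carry labels, which can be observed but do not constrain communication. A label $a$ is a nonempty finite multiset of natural numbers, and labels may repeat. Ordinary processes are the *plain* ones, in which inputs and outputs carry $[0]$ and $\tau$ carries $[0,0]$.

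Structural congruence $\equiv$ consists of α-conversion and the usual laws for $\mid$ and $\nu$. Every process is congruent to some $\nu\vec u\,(G_1\mid\dots\mid G_n)$.

A *summand* of a thread is an occurrence of $\alpha_i.P_i$ in a sum, or of $\alpha.P$ in $!\alpha.P$. Firing it replaces the sum by $P_i$, or $!\alpha.P$ by $P\mid\,!\alpha.P$. A *redex* is either a $\tau$-summand, or an input and an output summand with the same subject in different threads. In the second case firing substitutes the transmitted name.

A *step* $P\xrightarrow{a}P'$ fires a nonempty set of redexes with no thread in common. Its label $a$ is the sum of the labels fired. For plain processes, the steps labelled $[0,0]$ are the usual reductions. Sums over steps always count each step separately.

On closed processes, let $\sim$ be the largest relation such that $P\sim Q$ implies a label-preserving bijection between the steps of $P$ and those of $Q$, with $\sim$-related targets. This is resource bisimilarity [CDL] for steps. On proofs, $\simeq$ is contextual equivalence under cut elimination, defined in §3.

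**Theorem A (full abstraction).** There are fixed $!$-types $\mathsf{Ch}$ and $\mathsf{Clk}$, and a compositional translation of each process $P$ with free names among $x_1,\dots,x_n$ into a DiLL proof

$$x_1:\mathsf{Ch},\dots,x_n:\mathsf{Ch},\ c:\mathsf{Clk}\ \vdash\ P^\circ:1 .$$

Parallel composition juxtaposes two proofs and contracts their hypotheses. Restriction is a cut against one fixed proof. The following are equivalent:

1. $P^\circ\simeq Q^\circ$.
2. $P^\circ$ and $Q^\circ$ are equal in the weighted relational model.
3. $C[P]\sim C[Q]$ for every closing process context $C$.
4. $P$ and $Q$ are ground resource bisimilar (§6).

**Theorem B (bisimulation).** For each label $a$ there is an operation $\partial_a$, a cut against a fixed proof, such that for every closed $P$

$$\partial_aP^\circ\ \simeq\ \sum_{P\xrightarrow{a}Q}Q^\circ .$$

The summands can be recovered from the left-hand side, up to order and $\simeq$. This defines a transition system on proofs, without reference to processes, for which the translation is a strong bisimulation.

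**Theorem C (cycle elimination).** In classical DiLL with MIX and closed recursive types, every proof structure has the same weighted relational denotation as a sequent calculus proof, which can be computed from it.

**Theorem D (obstruction).** In the transition system of [EL2], no correct net has the same traces as

$$\bar xy^{m_1}\mid\bar xy^{m_2}\mid x(z)^{l_1}.x(z)^{l_2}.$$

**Scope.** "Correct" means sequentializable, as in [EL2]. With recursive types, correct proofs need not terminate. Coefficients are nonnegative rationals, and the calculus has no match operator.

Cut elimination in our translation is speculative. A restriction guesses the traffic on its channel, the prefixes check the guess, and wrong guesses contribute $0$. Theorem B therefore holds up to $\simeq$, rather than cut by cut. This is why it is consistent with [M] and with Theorem D.

The congruence of Theorem A counts steps, so it is finer than ordinary bisimilarity. Some counting is unavoidable if parallel composition is to be the product of real power series, as it is here for closed processes. Indeed, $!\tau^a\mid\,!\tau^a$ and $!\tau^a$ are ordinarily bisimilar, whereas the only idempotent series are $0$ and $1$.

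## 3. Proofs and their semantics

### Syntax and evaluation

Types are the regular trees built from $1,\otimes,\multimap,\oplus,!$. Equivalently, they are solutions of finite systems of type equations without atoms. Write $A^*=A\multimap1$.

We write proofs as terms of the linear λ-calculus, with unit $*$, its elimination $M;N$, pairs, injections $\mathrm{in}_i$ and case analysis. We add the rules of DiLL:

- *Weakening, contraction, dereliction.* For $M:\,!A$ we have $\mathrm{discard}\,M:1$, $\ \mathrm{copy}\,M:\,!A\otimes\,!A$ and $\mathrm{der}\,M:A$.
- *Coweakening, cocontraction, codereliction.* The terms $\varnothing$, $\ M\cdot N$ (for $M,N:\,!A$) and $\mathrm{cod}\,M$ (for $M:A$) have type $!A$.
- *Promotion.* If $\vec x:\,!\vec A\vdash N:B$ and $\vec M:\,!\vec A$, then $\mathrm{box}(\vec x:=\vec M;N):\,!B$.
- *Sums.* Terms with the same type and context have finite linear combinations over $\mathbb Q_{\ge0}$, including $0$.

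A typing derivation is a proof of intuitionistic DiLL, so its net is correct. We use variables of $!$-type freely, leaving copy and discard implicit. We write $\mathrm{box}(N)$ when the arguments of the box are the free variables of $N$. For an injection $j$, the term $j^{-1}$ undoes $j$ and returns $0$ on the other summands.

Closed terms are evaluated by value, from left to right. Evaluation never enters a λ, a box body, or a branch of a case or sum. The values are

$$*,\quad V\otimes W,\quad\lambda x.M,\quad\mathrm{in}_iV,\quad\varnothing,\quad V\cdot W,\quad\mathrm{cod}\,V,\quad\mathrm{box}(\vec x:=\vec V;N).$$

The rules are the β-rules and the following cut elimination steps.

| | $\varnothing$ | $V\cdot W$ | $\mathrm{cod}\,V$ | $\mathrm{box}(\vec x:=\vec V;N)$ |
|---|---|---|---|---|
| discard | $*$ | discard both | $0$ | discard each $V_i$ |
| copy | $\varnothing\otimes\varnothing$ | copy both, multiply componentwise | $\mathrm{cod}V\otimes\varnothing+\varnothing\otimes\mathrm{cod}V$ | copy each $V_i$, return two boxes |
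| der | $0$ | $(\mathrm{discard}W;\mathrm{der}V)+(\mathrm{discard}V;\mathrm{der}W)$ | $V$ | $N[\vec V/\vec x]$ |

The last entry *opens* a box. A sum in evaluation position makes evaluation branch, and the weight of a branch is the product of the coefficients chosen along it.

For closed $M:1$, let $\mathrm{val}(M)\in[0,\infty]$ be the total weight of the branches ending in $*$. Define $M\simeq N$ to mean that $\mathrm{val}(C[M])=\mathrm{val}(C[N])$ for all closing contexts $C$ of type $1$.

### The model

We use the weighted relational model over $[0,\infty]$ [LMMP]. The *webs* $|A|$ are the least sets satisfying

$$|1|=\{*\},\quad|A\otimes B|=|A\multimap B|=|A|\times|B|,\quad|A\oplus B|=|A|\sqcup|B|,\quad|!A|=\mathcal M_{\rm fin}|A| .$$

We identify $|A^*|$ with $|A|$. A term $M$ denotes a matrix $[\![M]\!]$. Entries are nonnegative, so infinite sums can be rearranged freely.

Write $e_\xi$ for basis vectors, and $\mu!$ for the product of the factorials of the multiplicities in $\mu$. Then

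$$\mathrm{copy}\,e_\mu=\sum_{\mu_1+\mu_2=\mu}e_{\mu_1}\otimes e_{\mu_2},\quad e_\mu\cdot e_\rho=\frac{(\mu+\rho)!}{\mu!\,\rho!}\,e_{\mu+\rho},\quad\varnothing=e_{[\,]},\quad\mathrm{cod}\,e_\xi=e_{[\xi]}.$$

Discard and der are the transposes of $\varnothing$ and cod. The promotion $f^!$ is the sum over $n$ of $1/n!$ times the following map: make $n$ copies of the arguments, apply $\mathrm{cod}\circ f$ to each, and multiply. For a vector $v$ this gives $v^!=\sum_n(\mathrm{cod}\,v)^n/n!$.

The rules of the table are the standard bialgebra and promotion laws of this model. In particular,

$$\mathrm{copy}\,v^!=v^!\otimes v^!,\qquad\mathrm{der}\,v^!=v,\qquad f^!(v^!)=f(v^!)^! .$$

The next three lemmas adapt standard arguments; compare [LMMP] and [BCEM].

**Lemma 1.** For closed $M:1$, we have $\mathrm{val}(M)=[\![M]\!]$.

*Proof.* Let $[\![-]\!]_\varepsilon$ be the same interpretation over $[0,\infty][[\varepsilon]]$, with every box body multiplied by $\varepsilon$. Setting $\varepsilon=1$ recovers $[\![-]\!]$. Evaluation contexts are linear. So every step preserves $[\![-]\!]_\varepsilon$, except that opening a box extracts a factor $\varepsilon$.

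We claim that a branch with finitely many openings is finite. Count the eliminations and sums outside box bodies, taking only the largest branch of each case or sum. By linearity, this number decreases at each β-step and each choice of a summand. By induction on $V$, the evaluation of $\mathrm{discard}\,V$, $\mathrm{copy}\,V$ or $\mathrm{der}\,V$ reaches $0$, a value or an opening in finitely many steps. If it reaches a value, the count has decreased, because the only code duplicated lies in box bodies. This proves the claim.

By König's lemma, the evaluation tree cut off at the $(k+1)$-th opening is finite. Hence the coefficient of $\varepsilon^k$ in $[\![M]\!]_\varepsilon$ is the weight of the branches that reach $*$ after exactly $k$ openings. Sum over $k$. ∎

**Lemma 2.** Let $r:\,!A\vdash F:A$, and put $\Psi(u)=[\![F]\!](u^!)$. Some closed term denotes $\sup_n\Psi^n(0)$.

*Proof.* Let $D=\,!D\multimap A$. Define

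$$\omega(d)=(\mathrm{der}\,d)\,d,\qquad\delta=\lambda d.\ \mathrm{let}\ r=\mathrm{box}(\omega(d))\ \mathrm{in}\ F .$$

The vector $u=[\![\omega(\mathrm{box}(\delta))]\!]_\varepsilon$ satisfies $u=\varepsilon[\![F]\!]_\varepsilon((\varepsilon u)^!)$. The coefficient of $\varepsilon^k$ on the right depends only on lower coefficients of $u$. So $u$ is the supremum of the increasing iterates of this equation from $0$. Set $\varepsilon=1$. ∎

We may therefore define terms recursively, and they denote least solutions. Mutual recursion follows by coding a tuple as $\sum_i\mathrm{in}_iM_i$, with projections $\mathrm{in}_i^{-1}$.

**Lemma 3.** $M\simeq N$ if and only if $[\![M]\!]=[\![N]\!]$.

*Proof.* "If" follows from Lemma 1 and compositionality. For the converse we define, by induction on $\xi\in|A|$, closed terms $t_\xi:A$ and $t^*_\xi:A^*$ that both denote $e_\xi$. For $\mu=[\xi_1,\dots,\xi_n]$ take

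$$t_\mu=\tfrac1{\mu!}\,\mathrm{cod}\,t_{\xi_1}\cdots\mathrm{cod}\,t_{\xi_n},\qquad t^*_\mu=\lambda x.\ t^*_{\xi_1}(\mathrm{der}\,x);\dots;t^*_{\xi_n}(\mathrm{der}\,x).$$

For $(\xi,\eta)\in|A\multimap B|$ take $\lambda x.\,t^*_\xi x;t_\eta$ and $\lambda f.\,t^*_\eta(f\,t_\xi)$. The cases $1,\otimes,\oplus$ are immediate. By Lemma 1, contexts built from these terms observe each matrix entry. ∎

## 4. Cycle elimination

The net that joins the two ends of an axiom by a tensor is incorrect. We construct a proof with the same denotation. The main step is to define an exponential function by a finite proof.

**Lemma 4.** Suppose closed terms $\mathbf 1:B$ and $\bullet:B\otimes B\multimap B$ denote a commutative, associative, unital algebra. Then some closed term $\exp:\,!B\multimap B$ maps every $v^!$ to $\sum_nv^{\bullet n}/n!$.

*Proof.* Write $y'=\mathrm{box}(\tfrac12\mathrm{der}\,y)$, and define recursively

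$$h\,y=2\,h\,y'+(\mathrm{der}\,y'+h\,y')\bullet(\mathrm{der}\,y'+h\,y'),\qquad\exp y=\mathbf 1+\mathrm{der}\,y+h\,y .$$

The $k$-th iterate of $h$ maps $v^!$ to $p_k(v)$, where $p_0=0$ and

$$p_{k+1}(t)=2p_k(t/2)+\big(t/2+p_k(t/2)\big)^2 .$$

The series $e^t-1-t$ is a fixed point of this recurrence. So the $p_k$ increase coefficientwise to a fixed point $\sum a_nt^n\le e^t-1-t$. Thus $a_0=a_1=0$ and every $a_n$ is finite.

For $n\ge2$, the fixed point equation expresses $(1-2^{1-n})a_n$ as a polynomial in $a_2,\dots,a_{n-1}$. It therefore determines $a_n$, and $a_n=1/n!$. ∎

We abbreviate $\exp(\mathrm{box}(N))$ to $\exp(N)$.

**Proposition 5.** For every type $A$, some closed term $\mathrm{cup}_A:A\otimes A^*$ denotes $\sum_{\xi\in|A|}e_\xi\otimes e_\xi$.

*Proof.* We use mutual recursion over the finitely many subtrees of the type. In each clause below, $u\otimes u'$ is bound to $\mathrm{cup}_A$ and $v\otimes v'$ to $\mathrm{cup}_B$. The binding is made separately in each summand, and inside the argument of $\exp$.

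$$\begin{aligned}
\mathrm{cup}_1&=*\otimes\lambda x.x\\
\mathrm{cup}_{A\otimes B}&=(u\otimes v)\otimes\lambda(x\otimes y).\,u'x;v'y\\
\mathrm{cup}_{A\multimap B}&=(\lambda x.\,u'x;v)\otimes\lambda f.\,v'(fu)\\
\mathrm{cup}_{A\oplus B}&=\mathrm{in}_1u\otimes(u'\circ\mathrm{in}_1^{-1})+\mathrm{in}_2v\otimes(v'\circ\mathrm{in}_2^{-1})\\
\mathrm{cup}_{!A}&=\exp\big(\mathrm{cod}\,u\otimes(u'\circ\mathrm{der})\big).
\end{aligned}$$

The last clause uses the algebra $!A\otimes(!A)^*$, with unit $\varnothing\otimes\mathrm{discard}$ and product

$$(x\otimes f)\bullet(y\otimes g)=(x\cdot y)\otimes\lambda z.\,fz;gz .$$

In this algebra, for any $U\subseteq|A|$,

$$\exp\Big(\sum_{\xi\in U}e_{[\xi]}\otimes e_{[\xi]}\Big)=\sum_{\mu\in\mathcal M_{\rm fin}U}\frac1{\mu!}\,(\mu!\,e_\mu)\otimes e_\mu=\sum_{\mu\in\mathcal M_{\rm fin}U}e_\mu\otimes e_\mu .$$

By induction, the $k$-th iterate of the system is $\sum e_\xi\otimes e_\xi$, with $\xi$ ranging over the $k$-th stage of the inductive construction of the web. These stages exhaust the web. ∎

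**Proof of Theorem C.** With binary and nullary MIX we have $1\cong\bot$, so $A^*\cong A^\perp$. The clauses for $1,\otimes,\oplus,!$ give proofs of $\vdash A\otimes A^\perp$ denoting the identity matrix. The dual connectives are handled by swapping the two factors.

From $\vdash\Gamma,A^\perp,A$ we can now derive $\vdash\Gamma$, by a par rule and a cut against the cup. This derived rule denotes the partial trace.

The denotation of a simple proof structure is a sum over assignments of points to its internal wires. Each term of the sum is the product of the corresponding matrix entries of its cells and boxes. Each cell, with axioms on its auxiliary ports, is a proof, and so is each bare wire. By induction on depth, each box has the denotation of a proof.

Combine these proofs by MIX, and close each remaining connection by the derived rule. The result has the required denotation. Extend to sums by linearity. ∎

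## 5. The translation

### Logical time

Cups alone would allow the deadlocked process $\nu x\nu y\,(x(z).\bar yz\mid y(z).\bar xz)$ to justify its own communications. We prevent this with logical time, in the spirit of Lamport [La]. To retain branching, time is a tree.

An *instant* is a nonempty binary word, and instants are ordered by prefix. Incomparable instants belong to alternative futures. The *cone* of $s$ is the set of instants $\ge s$.

Let $\Diamond B=B\oplus B\oplus\Diamond B\oplus\Diamond B$, with injections $\mathrm{now}_0,\mathrm{now}_1,\mathrm{later}_0,\mathrm{later}_1$. Its web consists of the pairs $(s,\xi)$ of an instant and a point of $B$, where $\mathrm{now}_i\xi=(i,\xi)$ and $\mathrm{later}_i(s,\xi)=(is,\xi)$. Define

$$\mathsf{Ch}=\,!\Diamond(\mathsf{Ch}\oplus\mathsf{Ch}^*),\qquad\mathsf{Clk}=\,!\Diamond\mathsf{Nat},\qquad\mathsf{Nat}=1\oplus\mathsf{Nat}.$$

### The proofs

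A fresh channel is a bag of matching input and output tokens. Using $\exp$ for the algebra $(\mathsf{Ch},\varnothing,\cdot)$, define

$$\begin{aligned}
\mathrm{pair}&=\textstyle\sum_{i=0,1}\big(\mathrm{let}\ z\otimes k=\mathrm{cup}_{\mathsf{Ch}}\ \mathrm{in}\ \mathrm{now}_i(\mathrm{in}_1z)\otimes\mathrm{now}_i(\mathrm{in}_2k)\big)\\
&\quad+\textstyle\sum_{i=0,1}\big(\mathrm{let}\ u\otimes v=\mathrm{pair}\ \mathrm{in}\ \mathrm{later}_iu\otimes\mathrm{later}_iv\big),\\
\mathrm{new}&=\exp\big(\mathrm{let}\ u\otimes v=\mathrm{pair}\ \mathrm{in}\ \mathrm{cod}\,u\cdot\mathrm{cod}\,v\big).
\end{aligned}$$

The two structural clauses of the translation are

$$(P\mid Q)^\circ=P^\circ;Q^\circ,\qquad(\nu x\,P)^\circ=\mathrm{let}\ x=\mathrm{new}\ \mathrm{in}\ P^\circ .$$

To translate a thread $G$, let $\Gamma$ list the ambient names and $c$. Put $\mathrm{shift}_ix=\mathrm{box}(\mathrm{later}_i^{-1}(\mathrm{der}\,x))$. Let $M{\uparrow}i$ be $M$ with each $x\in\Gamma$ replaced by $\mathrm{shift}_ix$. Let $\mathrm{tick}_{i,a}$ be the sequence of the tests $t_l^*(\mathrm{now}_i^{-1}(\mathrm{der}\,c))$ for $l\in a$. With $z\notin\Gamma$, define

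$$\begin{aligned}
\mathrm{fire}_i(\tau^a.P)&=\mathrm{tick}_{i,a};\ P^\circ{\uparrow}i\\
\mathrm{fire}_i(x(z)^a.P)&=\mathrm{tick}_{i,a};\ \mathrm{let}\ z=\mathrm{in}_1^{-1}\mathrm{now}_i^{-1}(\mathrm{der}\,x)\ \mathrm{in}\ P^\circ{\uparrow}i\\
\mathrm{fire}_i(\bar xy^a.P)&=\mathrm{tick}_{i,a};\ \big(\mathrm{in}_2^{-1}\mathrm{now}_i^{-1}(\mathrm{der}\,x)\big)(\mathrm{shift}_iy);\ P^\circ{\uparrow}i .
\end{aligned}$$

Let $f_i$ be the sum of $\mathrm{fire}_i$ over the summands of $G$. Write $M\vee N=M+N+(M;N)$. Let $\star$ be $+$ if $G$ is a sum, and $\vee$ if $G$ is replicated. Finally, with $\mathrm{run}$ defined recursively,

$$\mathrm{run}\,\Gamma=\big(f_0\star(\mathrm{run}\,\Gamma){\uparrow}0\big)\vee\big(f_1\star(\mathrm{run}\,\Gamma){\uparrow}1\big),\qquad G^\circ=*+\mathrm{run}\,\Gamma .$$

### Their denotations

Read $[\![P]\!]:=[\![P^\circ]\!]$ as a formal power series, by identifying multisets with monomials. The clock has variables $c_{s,l}$, and we put $c_{s,a}=\prod_{l\in a}c_{s,l}$. A name $x$ has variables $x^+_{s,\mu}$ and $x^-_{s,\mu}$ for $\mu\in|\mathsf{Ch}|$, corresponding to $\mathrm{in}_1$ and $\mathrm{in}_2$. In each case, $s$ is *the instant* of the variable.

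Write $x^\mu$ for the monomial given by $\mu\in|\mathsf{Ch}|$. Write $\langle x^\mu\rangle F$ for its coefficient in $F$, a series in the variables not belonging to $x$. We use $\langle w\rangle F$ likewise for a clock monomial $w$.

Let $\sigma_s$ prefix $s$ to the instant of every variable. Contraction multiplies series, and ${\uparrow}i$ denotes $\sigma_i$.

The term $\mathrm{pair}$ denotes $\sum_{s,\mu}e_{(s,+,\mu)}\otimes e_{(s,-,\mu)}$. By Lemma 4,

$$[\![\mathrm{new}]\!]=\sum_m\frac{(m!)^2}{m!}\,e_{m^++m^-}=\sum_m m!\,e_{m^++m^-}.$$

Here $m$ ranges over finite multisets of pairs $(s,\mu)$, and $m^\pm$ is $m$ with the sign attached.

So a cut against $\mathrm{new}$ is the following linear operator $E_x$. It replaces each monomial in the variables of $x$ by the number of bijections from its $+$ factors to its $-$ factors that preserve $(s,\mu)$. This is Wick's formula for a formal complex Gaussian integral (see [Ab]). Two properties follow directly.

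- **(E1)** $E_x1=1$. The operator $E_x$ commutes with $E_y$, with $\sigma_s$, and with multiplication by series not involving $x$.
- **(E2)** If no instant occurs in both $F$ and $F'$, then $E_x(FF')=E_x(F)\,E_x(F')$.

For a thread $G$, let $g_s$ be the sum over its summands of

$$\begin{array}{ll}
c_{s,a}\,\sigma_s[\![P]\!]&\text{for }\tau^a.P,\\[2pt]
c_{s,a}\sum_\mu x^+_{s,\mu}\,\sigma_s\big(\langle z^\mu\rangle[\![P]\!]\big)&\text{for }x(z)^a.P,\\[2pt]
c_{s,a}\sum_\mu x^-_{s,\mu}\,\sigma_s\big(y^\mu[\![P]\!]\big)&\text{for }\bar xy^a.P .
\end{array}$$

Then $[\![f_i]\!]=g_i$ and $\sigma_sg_r=g_{sr}$.

Call a finite set $U$ of instants *admissible* for $G$ if $G$ is replicated or $U$ is an antichain. By induction, the $k$-th iterate of $\mathrm{run}$ is the sum of $\prod_{s\in U}g_s$ over the nonempty admissible sets of words of length at most $k$. Therefore

$$[\![P\mid Q]\!]=[\![P]\!]\,[\![Q]\!],\qquad[\![\nu xP]\!]=E_x[\![P]\!],\qquad[\![G]\!]=\sum_{U\text{ admissible}}\ \prod_{s\in U}g_s.\tag{1}$$

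By (E1), structurally congruent processes have equal denotations. Replacing the variables of a free name $z$ by those of $y\neq z$ commutes with every operation in (1), once bound names are chosen fresh. Hence

$$[\![P\{y/z\}]\!]=\sum_\mu y^\mu\,\langle z^\mu\rangle[\![P]\!].\tag{2}$$

## 6. The expansion lemma

Let $\mathcal P_X$ be the set of processes with free names in the finite set $X$. For each $X$, fix distinct names $z_1,z_2,\dots,v_1,v_2,\dots$ outside $X$.

A *move* of $P\equiv\nu\vec u\,(G_1\mid\dots\mid G_n)\in\mathcal P_X$ consists of:

- a list of $p$ input summands, with subjects $x_1,\dots,x_p\in X$;
- a list of $q$ output summands, with subjects $x'_1,\dots,x'_q\in X$ and objects $y_1,\dots,y_q$;
- a set of redexes.

At least one summand must be involved, and all must lie in distinct threads.

The *residual* $P'$ is obtained by firing all these summands, with the $i$-th listed input receiving $z_i$. If a restricted name first occurs in $\vec y$ at position $j$, we rename it $v_j$ and drop its restriction. Let $Y$ be the set of these $v_j$.

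The *shape* of the move is $\kappa=(a;\vec x;\vec x';\vec y)$, where $a$ is the sum of the labels fired. The residual lies in $\mathcal P_{X_\kappa}$, where $X_\kappa=X\cup\{z_1,\dots,z_p\}\cup Y$. A move is *private* if none of its redexes communicates on a name in $X$. When $X=\emptyset$, the moves are exactly the steps, and all are private.

A *ground resource bisimulation* is a family of relations $\mathcal R_X$ on $\mathcal P_X$ with the following property. If $P\,\mathcal R_X\,Q$, then for each $\kappa$ there is a bijection between the moves of shape $\kappa$ of $P$ and of $Q$, with residuals related by $\mathcal R_{X_\kappa}$.

For a shape $\kappa$ and an instant $s$, define the linear operator

$$\Phi_{\kappa,s}(H)=\frac1{p!\,q!}\sum_{\vec\mu,\vec\rho}\ \prod_i(x_i)^+_{s,\mu_i}\prod_j(x'_j)^-_{s,\rho_j}\ \sigma_sE_Y\Big(\prod_jy_j^{\rho_j}\cdot\langle z_1^{\mu_1}\cdots z_p^{\mu_p}\rangle H\Big).$$

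**Lemma 6.** Let $P\in\mathcal P_X$, and let $w$ be a clock monomial.

1. If $w=1$, then $\langle w\rangle[\![P]\!]=1$.
2. Let $s_1,\dots,s_r$ be the minimal instants of $w$, and write $w=w_1\cdots w_r$ with $w_j$ in the cone of $s_j$. Then $\langle w\rangle[\![P]\!]=\prod_j\langle w_j\rangle[\![P]\!]$.
3. If $w=c_{s,a}\,\sigma_s(w')$, then
$$\langle w\rangle[\![P]\!]=\sum\Phi_{\kappa,s}\big(\langle w'\rangle[\![P']\!]\big).$$
The sum ranges over the private moves of $P$ with label $a$, and $\kappa$ and $P'$ are the shape and residual of the move.

*Proof.* Write $E=E_{\vec u}$, and let $g^k_s$ be the series associated with $G_k$. By (1),

$$[\![P]\!]=E\sum_{U_1,\dots,U_n}\ \prod_k\prod_{s\in U_k}g^k_s .$$

Every monomial of $g_s^k$ contains a clock variable at instant $s$, and all its variables lie in the cone of $s$. The operator $E$ does not affect clock variables. So only sets $U_k$ of instants occurring in $w$ contribute to $\langle w\rangle[\![P]\!]$. This proves part 1.

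Let $H^k_s$ be the part of the sum for $[\![G_k]\!]$ in which $U$ lies in the cone of $s$. Instants in the cones of different $s_j$ are incomparable. So a subset of the union of these cones is admissible exactly when its intersection with each cone is. Using (E2), we obtain part 2:

$$\langle w\rangle[\![P]\!]=\langle w\rangle E\prod_j\prod_kH^k_{s_j}=\prod_j\langle w_j\rangle E\prod_kH^k_{s_j}=\prod_j\langle w_j\rangle[\![P]\!].$$

For part 3, separate the sets $U$ according to whether they contain $s$:

$$H^k_s=\begin{cases}\sigma_s[\![G_k]\!]+g^k_s&\text{if $G_k$ is a sum,}\\ \sigma_s[\![G_k]\!]+g^k_s\,\sigma_s[\![G_k]\!]&\text{if $G_k$ is replicated.}\end{cases}$$

Expand $\prod_kH^k_s$. A term is specified by a set of summands in distinct threads, together with an index $\mu$ for each input and output among them. Only sets with total label $a$ contribute to the coefficient of $w$.

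Each term is a monomial at instant $s$, times a series $\sigma_s(\cdots)$ at strictly later instants. By (E2), $E$ acts separately on these two factors. On the first, it keeps the variables with subject in $X$, and counts the bijections between the remaining inputs and outputs that preserve subject and index.

Now fix a subject-preserving bijection and sum over the indices. By (2), a matched pair $\bar xy.Q$ and $x(z).R$ contributes, under $\sigma_s$, the factor

$$\sum_\mu[\![Q]\!]\,y^\mu\langle z^\mu\rangle[\![R]\!]=[\![Q\mid R\{y/z\}]\!].$$

A set of summands with such a bijection is a private move, up to the $p!\,q!$ orderings of its two lists. The restrictions on names outside $Y$ commute with the factors $y_j^{\rho_j}$, and become part of $[\![P']\!]$. What remains is the formula defining $\Phi_{\kappa,s}$. ∎

## 7. Proof of Theorem B

A clock monomial $w=\prod_sc_{s,a_s}$ determines a finite labelled forest $F(w)$. Its nodes are the instants of $w$, ordered by prefix, and $s$ has label $a_s$. Every finite labelled forest arises in this way: place the roots at $0,10,110,\dots$ and continue recursively in their cones.

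Forests, up to isomorphism, form a monoid under disjoint union. A *character* is a multiplicative real function on this monoid with value $1$ on the empty forest.

Distinct characters are linearly independent (Dedekind's lemma). Indeed, a shortest nontrivial relation $\sum r_i\chi_i=0$ has at least two terms. Choose $F$ with $\chi_1(F)\neq\chi_2(F)$. Then $\sum r_i(\chi_i(F)-\chi_1(F))\chi_i=0$ is a shorter one.

Let $a\cdot F$ be $F$ with a new root labelled $a$. For closed $P$, define a character with values in $\mathbb N$ by

$$\chi_P(a\cdot F)=\sum_{P\xrightarrow{a}Q}\chi_Q(F).\tag{3}$$

Lemma 6 with $X=\emptyset$ gives, by induction on $w$,

$$\langle w\rangle[\![P]\!]=\chi_P(F(w)).\tag{4}$$

By Lemma 1, cut elimination of $P^\circ$ against the test $t_w$ thus counts the branching executions of $P$ of shape $F(w)$. The next argument is in the style of homomorphism counting for graphs [D].

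**Lemma 7.** For closed $P$ and $Q$, we have $[\![P]\!]=[\![Q]\!]$ if and only if $P\sim Q$.

*Proof.* By (4), the first condition says that $\chi_P=\chi_Q$. If $P\sim Q$, this follows from (3) by induction on forests.

Conversely, suppose $\chi_P=\chi_Q$. By (3), for each $a$,

$$\sum_{P\xrightarrow aP'}\chi_{P'}=\sum_{Q\xrightarrow aQ'}\chi_{Q'}.$$

Both sums are finite. By linear independence, each character occurs equally often on the two sides. So equality of characters has the bijection property that defines $\sim$. ∎

For a proof $c:\mathsf{Clk}\vdash M:1$, define $\partial_aM$ by cutting $M$ against

$$\frac1{a!}\prod_{l\in a}\mathrm{cod}(\mathrm{now}_0\,t_l)\cdot\mathrm{box}(\mathrm{later}_0(\mathrm{der}\,c)).$$

This term maps the basis vector of $w$ to that of $c_{0,a}\,\sigma_0(w)$. Hence

$$\langle w\rangle[\![\partial_aM]\!]=\langle c_{0,a}\,\sigma_0(w)\rangle[\![M]\!].$$

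Together with (3), (4) and Lemma 3, this gives $\partial_aP^\circ\simeq\sum_{P\xrightarrow aQ}Q^\circ$.

Call $M$ a *state* if $\langle w\rangle[\![M]\!]=\chi(F(w))$ for some character $\chi$ and all $w$. For states, put $M\xrightarrow aM'$ if $\partial_aM\simeq M_1+\dots+M_k$ for some states $M_i$, one of which is $M'$.

Each $P^\circ$ with $P$ closed is a state, by (4). By linear independence, a decomposition into states is unique up to order and $\simeq$. So if $M\simeq P^\circ$, the $a$-successors of $M$ are exactly the proofs equivalent to some $Q^\circ$ with $P\xrightarrow aQ$. Thus $\{(P,M):M\simeq P^\circ\}$ is a strong bisimulation. ∎

In particular, every equivalence on closed processes that is defined from the transition system and contains strong bisimilarity is preserved and reflected.

## 8. Proof of Theorem A

Conditions 1 and 2 are equivalent by Lemma 3. Condition 2 implies condition 3 by (1) and Lemma 7. It remains to prove 3 ⇒ 4 ⇒ 2.

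### Contexts detect moves (3 ⇒ 4)

Write $P\approx_XQ$ if $\nu X(P\mid R)\sim\nu X(Q\mid R)$ for all $R\in\mathcal P_X$. Condition 3 implies $P\approx_XQ$. We show that $\approx$ is a ground resource bisimulation.

Suppose $P\approx_XQ$, and fix a shape $\kappa=(a;\vec x;\vec x';\vec y)$. The processes $P$ and $Q$ have finitely many residuals of this shape. Choose $R_1,\dots,R_m\in\mathcal P_{X_\kappa}$ such that any two inequivalent residuals are separated by some $R_k$.

Let $W=X\cup\{z_1,\dots,z_p,v_1,\dots,v_q\}$. Take distinct singleton labels $f,f',f'',f_{uv},f_k$ whose elements do not occur in $P$, $Q$ or $a$. With fresh names $b_j$ and $t$, define

$$\begin{aligned}
K&=\sum_{u,v\in W}\tau^{f_{uv}}.\big(\bar uu^{f''}\mid v(t)^{f''}\big)+\sum_k\tau^{f_k}.R_k,\\
T&=\nu\vec z\,\nu\vec b\,\Big(\prod_i\bar x_iz_i^{\,f}\ \Big|\ \prod_jx'_j(t)^f.\bar b_jt^{f'}\ \Big|\ b_1(v_1)^{f'}\!\cdots b_q(v_q)^{f'}.K\Big).
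\end{aligned}$$

Consider a step of $\nu X(P\mid T)$ labelled $a+(p+q)f$. It fires all the $f$-prefixes of $T$, and no other prefix of $T$. From its target there is exactly one sequence of $q$ steps labelled $2f'$. This sequence leads to a process $S$ in which $K$ is active, with $v_j$ instantiated by the name that the $j$-th $f$-input received.

The instantiation induces an equivalence relation on $W$, which we call the *pattern* of the step. Two names $u,v$ are related exactly when the unique $f_{uv}$-step of $S$ can be followed by a step labelled $2f''$. Consequently, the $\sim$-class of the target determines the pattern. It also determines the $\sim$-class of the unique $f_k$-successor of $S$, for each $k$.

Now consider the steps whose pattern is the one obtained by setting $v_j:=y_j$ for all $j$. In such a step no $f$-input receives a name $z_i$. So no two $f$-prefixes communicate with each other, and each of them communicates with $P$.

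These steps are therefore in bijection with the moves of $P$ of shape $\kappa$. If the move has residual $P'$, the $f_k$-successor of $S$ is $\nu X_\kappa(P'\mid R_k)$.

The same holds for $Q$. The bijection given by $\nu X(P\mid T)\sim\nu X(Q\mid T)$ thus restricts to a bijection between the moves of shape $\kappa$. Corresponding residuals are separated by no $R_k$, so they are $\approx$-equivalent.

### Moves determine the series (4 ⇒ 2)

Write $P=_nQ$ if $\langle w\rangle[\![P]\!]=\langle w\rangle[\![Q]\!]$ for all clock monomials $w$ of degree at most $n$. By (1) and (2), restriction and substitution preserve $=_n$.

Let $\mathcal R$ be a ground resource bisimulation. We prove $\mathcal R_X\subseteq{=_n}$ for all $X$, by induction on $n$. The case $n=0$ is Lemma 6(1).

Let $n>0$ and $P\,\mathcal R_X\,Q$. Let $\mathrm{All}_\kappa(P)$ be the finite formal sum of the $=_{n-1}$-classes of the residuals of the moves of shape $\kappa$. Define $\mathrm{Pr}_\kappa(P)$ in the same way using only private moves. The induction hypothesis gives $\mathrm{All}_\kappa(P)=\mathrm{All}_\kappa(Q)$ for every $\kappa$. We deduce the same equality for $\mathrm{Pr}$.

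Take a move of shape $\kappa$ with exactly $k\ge1$ communications on names in $X$, and order these communications. Append their inputs and outputs to the two lists of the move. This gives a private move whose shape $\kappa'$ extends $\kappa$ by $k$ inputs and $k$ outputs, with $x_{p+i}=x'_{q+i}$ for $1\le i\le k$. Every private move of such a shape arises exactly once in this way.

The original residual is recovered from the new one by an operation $\theta_{\kappa'}$. It substitutes $y_{q+i}$ for $z_{p+i}$, and restricts the extruded names $v_j$ with $j>q$. This operation depends only on the shapes, and it respects $=_{n-1}$. Hence

$$\mathrm{All}_\kappa(P)=\mathrm{Pr}_\kappa(P)+\sum_{k\ge1}\frac1{k!}\sum_{\kappa'}\theta_{\kappa'}\big(\mathrm{Pr}_{\kappa'}(P)\big),$$

and likewise for $Q$. All these sums are finite.

The number $|a|-p-q$ is nonnegative for every move, and it is smaller for $\kappa'$ than for $\kappa$. By induction on this number, and cancellation, $\mathrm{Pr}_\kappa(P)=\mathrm{Pr}_\kappa(Q)$ for all $\kappa$.

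In Lemma 6(3), the monomial $w'$ has smaller degree than $w$. So $\langle w\rangle[\![P]\!]=\langle w\rangle[\![Q]\!]$ whenever $w$ has degree at most $n$ and a single minimal instant. Lemma 6(2) then gives $P=_nQ$. ∎

In particular, ground resource bisimilarity is a congruence and is closed under substitution; compare the causal equivalences of [BoS]. For plain processes, the ordinary ground transitions are moves that can be recognized by their shapes. So $P^\circ\simeq Q^\circ$ implies that $P$ and $Q$ are strongly early congruent.

## 9. Proof of Theorem D

This section uses the promotion-free nets of [EL2, §3]. A net is *correct* if every simple cycle passes through both auxiliary ports of some par or contraction cell. Reduction preserves correctness [ER]; the additional unit rules of [EL2] only delete paths.

A *d-step* is a multiplicative step, a structural step, or a communication between unlabelled cells. A transition $(l,m)$ uses d-steps and nondeterministic steps of the cells $l$ and $m$. It reaches a summand in which the codereliction $l$ faces the dereliction $m$, and fires this pair. Equivalence under d-steps is a bisimulation [EL2, §3.3].

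Suppose a correct net $s$ has the traces of the process in Theorem D. Then it has the traces

$$(l_1,m_1)(l_2,m_2)\qquad\text{and}\qquad(l_1,m_2)(l_2,m_1),$$

and no initial transition involving $l_2$.

**Normal form.** We may assume that $s$ has no d-redex, because d-steps terminate on correct nets. To see this, note that each nonstructural d-step decreases the number of nonstructural cells, which structural steps leave unchanged.

For structural steps, orient the wires between structural cells by their $?$-type. Correctness excludes directed cycles. Count, over all maximal directed paths, the pairs in which a contraction precedes a cocontraction. The contraction–cocontraction step decreases this count. The other structural steps do not increase it, and they remove a binary cell or an isolated pair of nullary cells.

Call a cell *inner* if it is a tensor, a par, or an unlabelled dereliction or codereliction. Each trace is realized by a sequence of simple nets starting at $s$, obtained by following one summand at each nondeterministic step.

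**Claim 1.** Suppose an inner cell of $s$ is consumed in such a sequence. Then following principal ports from it in $s$ leads through distinct inner cells, entered by auxiliary ports, to the auxiliary port of a labelled cell that communicated earlier.

*Proof.* Consider the port wired to the principal port of the given cell. If that port is free or principal, the cell is never consumed, since $s$ has no d-redex.

If it is an auxiliary port of a contraction or cocontraction, typing shows that the given cell is an unlabelled dereliction or codereliction. Once the structural cell is consumed, the given cell faces a structural or labelled cell. No permitted step applies to that pair.

So the port is an auxiliary port of an inner or labelled cell, which must be consumed first. Conclude by induction on the time of consumption. ∎

A *route* of a dereliction $m$ starts at its principal port. It crosses contractions from an auxiliary port to the principal port, and cocontractions in the opposite direction. An *end* of $m$ is a nonstructural cell reached by a route. By typing, an end is a codereliction entered by its principal port, or a par entered by an auxiliary port.

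Inspection of the rules shows that structural and nondeterministic steps create no new ends. Any other step can give $m$ a new end only by consuming a par that is an end of $m$.

In $s$, the cocontractions on a route come before its contractions. So if a labelled codereliction $l$ is an end of $m$ in $s$, nondeterministic steps bring them together, and $s$ has a transition $(l,m)$.

**The cycle.** By Claim 1, no inner cell is consumed before the first labelled communication. So $l_1$ is an end of both $m_1$ and $m_2$ in $s$. The cell $l_2$ is an end of neither, since it has no initial transition.

The first trace must therefore consume a par that is an end of $m_2$ in $s$. By Claim 1, there is a path $\gamma_2$ in $s$ that follows a route from $m_2$ to this par, and continues through inner cells to the auxiliary port of $l_1$ or $m_1$. The second trace gives a similar path $\gamma_1$ from $m_1$ to the auxiliary port of $l_1$ or $m_2$.

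*Case 1: some $\gamma_i$ ends at $l_1$.* The route that starts $\gamma_i$ and the route from $m_i$ to $l_1$ separate at a cocontraction. They never meet again: the cocontractions they cross form a tree, and a shared contraction would force the same end. Together with the rest of $\gamma_i$ and the cell $l_1$, they form a simple cycle.

*Case 2: $\gamma_2$ ends at $m_1$ and $\gamma_1$ ends at $m_2$.* The cocontraction trees of $m_1$ and $m_2$ are disjoint. From any other intermediate cell, a path $\gamma_i$ follows principal ports up to the first labelled cell. The two paths end at different cells, so they share no intermediate cell. Their concatenation is a simple cycle.

In both cases, the cycle uses the principal port of every par and contraction that it crosses. This contradicts correctness. ∎
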